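\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Brt{{\rm Br}_{\rm tr}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\Kum{{\rm Kum}}
\def\Hom{{\rm Hom}}
\def\Ker{{\rm Ker}}
\def\Tr{{\rm Tr}}
\def\H{{\rm H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\sF{{\cal F}}
\def\sQ{{\cal Q}}
\def\sL{{\cal L}}
\def\O{{\cal O}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\si{\sigma}
\def\ov{\overline}
\def\lra{\longrightarrow}

\title{Elements of even order in the Brauer group\\ of Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

The aim of this paper is to determine the Brauer group of a Kummer surface, including its elements of even order, from the Galois action on the torsion of the abelian surface. Over a number field this group is the input for the Brauer--Manin obstruction. Its $2$-primary part is of particular interest, because on Kummer varieties the elements of odd order do not obstruct the Hasse principle \cite{SZ17}.

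Let $k$ be a field of characteristic zero, and let $\Ga={\rm Gal}(\ov k/k)$. For a variety $X$ over $k$ let $\Br_0(X)$ be the image of $\Br(k)$ in $\Br(X)$, and let $\Br_1(X)$ be the kernel of $\Br(X)\to\Br(\ov X)$. We regard the transcendental Brauer group $\Brt(X)=\Br(X)/\Br_1(X)$ as a subgroup of $\Br(\ov X)$. A subscript $n$ denotes $n$-torsion.

Let $X=\Kum(A)$ be the Kummer surface of an abelian surface $A$. Skorobogatov and Zarhin identified $\Br(\ov X)$ with $\Br(\ov A)$, and proved that the resulting embedding
\begin{equation}
\Br(X)_n/\Br_1(X)_n\hookrightarrow\Br(A)_n/\Br_1(A)_n \label{emb}
\end{equation}
is bijective for odd $n$ \cite[Thm.~2.4]{SZ12}. Elements of odd order were later studied on Kummer varieties of any dimension \cite{SZ17} and in positive characteristic \cite{Sk}. The restriction to odd order carries over to the applications in \cite{Ne,VAV,ATN}. For $n=2$ the image of (\ref{emb}) was found by a computation of residues for products of elliptic curves with rational $2$-torsion, see \cite[Prop.~3.7]{SZ12} and \cite{EJ}. To our knowledge, it has not been described in general.

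We prove that for every abelian surface over a number field
\begin{equation}
\Br(X)/\Br_1(X)=2\,\big(\Br(A)/\Br_1(A)\big). \label{main}
\end{equation}
The inclusion $\supset$ follows formally by corestriction. The opposite inclusion comes from a stronger fact: every element of $\Br(X)/\Br(k)$, algebraic or not, is a corestriction from $A$ (Theorem \ref{cores}).

In Section \ref{s1} we give a presentation of the Galois module $\H^2(\ov X,\Q/\Z(1))$, where $X$ is the Kummer variety of any $2$-covering of an abelian variety. Section \ref{s2} deduces a formula for $\Br(X)/\Br_0(X)$ in every dimension, provided that $X$ has a $k$-point or $k$ is a number field (Theorem \ref{general}). For the Kummer surface of an abelian surface, over any $k$, it reads
$$\Br(X)/\Br(k)=\H^2(\ov A,\Q/\Z(1))^\Ga\big/\big(\NS(\ov A)^\Ga\otimes\Q/\Z+P\big),$$
where $P\subset\H^2(\ov A,\mu_2)$ consists of the polar forms of the $\Ga$-invariant quadratic forms on $A_2$. This determines the image of (\ref{emb}) for all $n$ (Theorem \ref{closed}). The passage from the Galois module $\H^2$ to the Brauer group is standard, cf.\ \cite{CTS,GS}. The new point is that the invariants can be computed on $A$.

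Section \ref{s3} compares the result with $\Br(A)$, using a theorem of Petrov and Skorobogatov \cite{PS}. In Section \ref{s4} we take $A=E\times E'$. Then a Galois homomorphism $E_n\to E'_n$ gives a class on $X$ when it lifts to a Galois homomorphism $E_{2n}\to E'_{2n}$, and all classes arise in this way. This explains the symmetry of the matrix of residues in \cite{SZ12}, which was left there as a question.

In Section \ref{s5} we show that none of the hypotheses of (\ref{main}) can be dropped. The formula fails over $\Q$ in every dimension $g\geq3$, it fails for a twisted Kummer surface over $\Q$, and it fails for an abelian surface over $\Q(\mu_{12})(s,t)$. Theorem \ref{general} covers all three cases.

\section{Cohomology of Kummer varieties over an algebraically closed field} \label{s1}

Let $A$ be an abelian variety of dimension $g\geq2$ over $k$, and let $T$ be a $k$-torsor for $A_2$. On the $2$-covering $Y=(A\times T)/A_2$ the map $[-1]$ induces an involution $\iota$ with fixed locus $T$. Let $\si:Y'\to Y$ be the blowing-up of $T$, and let $\pi:Y'\to X=Y'/\iota$ be the quotient map. The smooth projective variety $X$ is the Kummer variety attached to $T$. If $T$ is trivial, we write $X=\Kum(A)$; in this case $X(k)\neq\emptyset$.

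For $x\in T(\ov k)$ let $D'_x\subset\ov Y'$ be the exceptional divisor over $x$, and let $D_x=\pi(D'_x)$, so that $\pi^*D_x=2D'_x$. The norm defines maps $\pi_*$ on Brauer groups and on cohomology with coefficients in $\mu_n$. They satisfy $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+\iota^*$. Over $\C$ they are compatible with the transfer in integral cohomology.

Let $\mu=\Q/\Z(1)$ be the group of all roots of unity in $\ov k$. Translations act trivially on cohomology, so we can define a $\Ga$-module
$$W=\H^2(\ov A,\mu)=\H^2(\ov Y,\mu).$$
It consists of the continuous alternating $\mu$-valued forms on the Tate module of $A$. Thus $W_n=\H^2(\ov A,\mu_n)=\Hom(\wedge^2A_n,\mu_n)$, and multiplication by $2$ is the reduction map $W_{2n}\to W_n$. The Kummer sequence gives an exact sequence
$$0\lra\NS(\ov A)\otimes\Q/\Z\lra W\stackrel{\beta}\lra\Br(\ov A)\lra0.$$
We identify $\Br(\ov X)$ with $\Br(\ov Y)=\Br(\ov A)$ by the isomorphism $(\si^*)^{-1}\pi^*$, see \cite[Prop.~1.3]{SZ12} and \cite[Prop.~2.7]{SZ17}.

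The set $T(\ov k)$ is an affine space over $\F_2$. Let $\sF$ be the $\Ga$-module of all functions $T(\ov k)\to\F_2$, and let $\sQ\subset\sF$ consist of the polynomial functions of degree at most $2$. The {\em polar form} of $q\in\sQ$ is
$$b(q)(u,v)=q(x+u+v)+q(x+u)+q(x+v)+q(x),\qquad u,v\in A_2.$$
It does not depend on $x$. We obtain a surjection of $\Ga$-modules $b:\sQ\to W_2$ whose kernel is the group of affine functions.

By \cite{Sp}, a complex Kummer variety is simply connected and its integral cohomology has no torsion. For $g=2$ the next lemma is a form of the classical description of the K3 lattice of a Kummer surface \cite{Ni}. For the classes with $h=0$ see also \cite[\S2]{SZ17}.

\begin{lem} \label{lattice}
Let $k=\C$. Then $\pi^*:\H^2(X,\Z)\to\H^2(Y',\Z)$ is injective. Its image consists of the classes
$$\si^*h+\sum_x f(x)[D'_x],\qquad h\in\H^2(Y,\Z),\quad f:T(\C)\to\Z,$$
such that $f\bmod2$ belongs to $\sQ$ and has polar form $h\bmod2$.
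\end{lem}
{\em Proof} Injectivity follows from $\pi_*\pi^*=2$. Write $Y=A=M_\R/M$, where $M$ is a lattice, and view $h$ as an alternating form on $M$.

Suppose that $(h,f)$ satisfies the stated condition. For $m\in M$ and $z\in M_\R$ put
$$a(m,z)=(-1)^{f(m/2)-f(0)}\,e^{\pm\pi i\,h(m,z)}.$$
The condition gives $a(m+m',z)=a(m,z+m')\,a(m',z)$. As in the Appell--Humbert theorem, the quotient of $M_\R\times\C$ by the maps $(z,t)\mapsto(z+m,a(m,z)t)$ is a topological line bundle $\sL$ on $A$. We choose the sign in the exponent so that $c_1(\sL)=h$. Since $a(-m,-z)=a(m,z)$, the map $(z,t)\mapsto(-z,(-1)^{f(0)}t)$ induces an involution of $\sL$ above $\iota$. It acts on the fibre at $x\in A_2$ by $(-1)^{f(x)}$.

The natural involution of $\O(D'_x)$ acts by $-1$ on the fibres over $D'_x$, and trivially on the fibres over the other exceptional divisors. Hence the involution of $\si^*\sL\otimes\O(\sum f(x)D'_x)$ is trivial over the fixed locus of $\iota$. Averaging local sections gives invariant local trivialisations, so this bundle descends to $X$. Its first Chern class is therefore in the image of $\pi^*$.

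Every $h$ occurs among the classes just constructed. For the converse it is thus enough to show that if $\pi^*z=\sum f(x)[D'_x]$, then $f\bmod2$ is affine. We have $2z=\sum f(x)[D_x]$, so the restriction of $z$ to $X_0=X\setminus\bigcup D_x$ is a torsion class. It vanishes if and only if $z$ is an integral combination of the $[D_x]$, that is, if and only if $f$ is even. So the group of the functions $f\bmod 2$ that occur embeds into $\H^2(X_0,\Z)_{\rm tors}$.

Now $X_0$ is the quotient of the simply connected space $M_\R\setminus\frac12M$ by a free action of $M\rtimes\{\pm1\}$. The abelianisation of this group has order $2^{2g+1}$, and hence so has $\H^2(X_0,\Z)_{\rm tors}$. The $2^{2g+1}$ affine functions all occur, so there are no others. QED

\medskip

Let $(\Q/\Z)^T$ be the $\Ga$-module of functions $T(\ov k)\to\Q/\Z$. We identify its $2$-torsion subgroup with $\sF$.

\begin{prop} \label{pres}
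We have $\H^1(\ov X,\mu)=0$, and there is an exact sequence of $\Ga$-modules
$$0\lra\sQ\lra W\oplus(\Q/\Z)^T\stackrel{\Phi}\lra\H^2(\ov X,\mu)\lra0,$$
where $q\in\sQ$ is sent to $(b(q),q)$, and $\Phi(w,r)=\pi_*\si^*w+\sum_x[D_x]\otimes r(x)$. The image of $\Phi(w,r)$ in $\Br(\ov X)=\Br(\ov A)$ is $\beta(2w)$.
\end{prop}
{\em Proof} The maps are $\Ga$-equivariant by construction. Since $\iota$ acts trivially on $W$, we have $\pi^*\pi_*\si^*w=2\si^*w$, which gives the last statement.

For the rest we can assume $k=\C$, by the Lefschetz principle and the comparison theorem. By \cite{Sp} we have $\H^1(X,\Q/\Z)=0$ and $\H^2(X,\Q/\Z)=\H^2(X,\Z)\otimes\Q/\Z$. Thus $\Phi=\phi\otimes\Q/\Z$, where $\phi:\H^2(Y,\Z)\oplus\Z^T\to\H^2(X,\Z)$ satisfies
$$\pi^*\phi(h,f)=2\Big(\si^*h+\sum f(x)[D'_x]\Big).$$
It follows that $\phi\otimes\Q$ is bijective, so $\Phi$ is surjective. The preimage of $\H^2(X,\Z)$ under $\phi\otimes\Q$ consists of the pairs $(h/2,f/2)$ with $(h,f)$ as in Lemma \ref{lattice}. Modulo integral pairs these are the $(b(q),q)$. QED

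\section{Brauer groups of Kummer varieties} \label{s2}

Consider the following subgroups of $W^\Ga$:
$$N=\NS(\ov A)^\Ga\otimes\Q/\Z,\qquad P=b(\sQ^\Ga).$$
Let $Z$ be the group of pairs $(w,f)\in W\oplus\sF$ such that
$$\ga f-f\in\sQ\quad\text{and}\quad b(\ga f-f)=\ga w-w\qquad\text{for all }\ga\in\Ga.$$
For such a pair $2w\in W^\Ga$. Let $Z_0\subset Z$ be the subgroup generated by $N\oplus\sF^\Ga$ and the pairs $(b(q),q)$ with $q\in\sQ$. Finally, put
$$\Delta=\Ker[\H^1(k,\sQ)\to\H^1(k,\sF)]={\rm Coker}[\sF^\Ga\to(\sF/\sQ)^\Ga].$$
This finite group depends only on the action of $\Ga$ on the affine space $T(\ov k)$.

\begin{theo} \label{general}
Let $X$ be the Kummer variety attached to $T$. Assume that $X(k)\neq\emptyset$ or that $k$ is a number field. Then there is a canonical isomorphism
$$\Br(X)/\Br_0(X)=Z/Z_0,$$
under which the class of $(w,f)$ has image $\beta(2w)$ in $\Br(\ov A)$. There is an exact sequence
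\begin{equation}
0\to W^\Ga/(N+P)\to\Br(X)/\Br_0(X)\to\Delta\to\H^1(k,W), \label{seq}
\end{equation}
in which the last map is induced by $b$.
\end{theo}
{\em Proof} For $i\geq2$ we have $\H^i(k,\mu)=\H^i(k,\ov k^*)$. Since $\H^1(\ov X,\mu)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
$$\Br(k)\to\H^2(X,\mu)\to\H^2(\ov X,\mu)^\Ga\to\H^3(k,\mu)\to\H^3(X,\mu).$$
The last map is injective: a $k$-point gives a retraction, and $\H^3(k,\ov k^*)=0$ for a number field. By the Kummer sequence, $\Br(X)$ is the quotient of $\H^2(X,\mu)$ by $\Pic(X)\otimes\Q/\Z$. Next,
$$\Pic(X)\otimes\Q=(\Pic(\ov X)\otimes\Q)^\Ga=\pi_*\si^*(\NS(\ov A)^\Ga\otimes\Q)\oplus\Big(\bigoplus_x\Q[D_x]\Big)^\Ga.$$
Let $I$ be the group of $\Ga$-invariant functions $T(\ov k)\to\Q/\Z$. We conclude that
\begin{equation}
\Br(X)/\Br_0(X)=\H^2(\ov X,\mu)^\Ga/\Phi(N\oplus I). \label{quot}
\end{equation}

By Proposition \ref{pres}, the class $\Phi(w,r)$ is invariant if and only if $\ga r-r\in\sQ$ and $b(\ga r-r)=\ga w-w$ for all $\ga$. In this case $2r\in I$. As $I$ is divisible, we have $r\in I+\sF$. Hence $Z$ maps onto (\ref{quot}). A pair $(w,f)\in Z$ is in the kernel if and only if it equals $(w_0,r_0)+(b(q),q)$ with $w_0\in N$, $r_0\in I$ and $q\in\sQ$. Then $r_0=f-q$ lies in $\sF^\Ga$, so the kernel is $Z_0$. The image in $\Br(\ov A)$ is given by Proposition \ref{pres}.

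Send $(w,f)\in Z$ to the class of the cocycle $\ga f-f$ in $\Delta$. By the definition of $Z$, the image of this map is the kernel of $\Delta\to\H^1(k,W)$. Its kernel consists of the pairs with $f\in\sF^\Ga+\sQ$, so it is $Z_0+(W^\Ga\oplus0)$. Finally, $(w,0)\in Z_0$ if and only if $w\in N+P$. This proves (\ref{seq}). QED

\medskip

We now compute $\Delta$ in two cases. Note that an even number of points of $T(\ov k)$ has a well defined sum in $A_2$, and an odd number of points has a well defined sum in $T(\ov k)$.

\begin{lem} \label{g2}
Let $g=2$. Then $\Delta$ is the quotient of $A_2(k)$ by the sums of the $\Ga$-stable subsets of $T(\ov k)$ of even cardinality. In particular, $\Delta=0$ if $T$ is trivial or if $A_2(k)=0$.
\end{lem}
{\em Proof} The values of a polynomial of degree at most $3$ on $\F_2^4$ add up to zero. So $\sQ$ is orthogonal to the space of affine functions for the perfect pairing $\sum_xf(x)f'(x)$ on $\sF$. These spaces have dimensions $11$ and $5$, hence they are orthogonal complements of each other. (This is the duality of Reed--Muller codes.)

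Identify a function with its support. We see that two subsets have the same class in $\sF/\sQ$ if and only if they have the same parity and the same sum. Thus the invariant odd classes correspond to the points $x\in T(k)$, and are represented by the $\Ga$-stable sets $\{x\}$. The invariant even classes form the group $A_2(k)$. This proves the first statement. If $T$ is trivial, a non-zero $v\in A_2(k)$ is the sum of the $\Ga$-stable set $\{0,v\}$. QED

\medskip

Let $\sQ_0$ be the module of quadratic forms $A_2\to\F_2$, and let $A^t$ be the dual abelian variety. Since $A^t_2=\Hom(A_2,\F_2)$, we have an exact sequence
\begin{equation}
0\lra A^t_2\lra\sQ_0\stackrel{b}\lra W_2\lra0. \label{q0}
\end{equation}
Consider the following condition.

\medskip

\noindent$(*)$ {\em The $\Ga$-module $A_2$ is a direct summand of a finite permutation $\F_2[\Ga]$-module.}

\medskip

\noindent It holds when $A_2\subset A(k)$, and for products of elliptic curves and Jacobians of curves $y^2=F(x)$ with $\deg F$ odd. It always holds when $k=\R$, because every finite $\F_2[\Z/2]$-module is a permutation module.

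\begin{lem} \label{perm}
Assume $(*)$. Then $(\ref{q0})$ is split, and $\Delta=0$ if $T$ is trivial.
\end{lem}
{\em Proof} (For the first statement cf.\ \cite[\S1]{PS}.) The spaces $\sF$, $\sQ$, $\sQ_0$ and the space of alternating forms are defined for every finite $\F_2$-vector space $V$, and are contravariant in $V$. Suppose that $\Ga$ permutes a basis of $V$. Then it permutes the square-free monomials in the coordinates, which form a basis of $\sF$. This gives an equivariant retraction $\sF\to\sQ$ and an equivariant section of $b$ with values in $\sQ_0$. Composing with the maps induced by projection and inclusion, we obtain the same for any direct summand of $V$. A retraction makes $\H^1(k,\sQ)\to\H^1(k,\sF)$ injective. QED

\begin{theo} \label{closed}
Let $X=\Kum(A)$, where $A$ is an abelian surface, or an abelian variety satisfying $(*)$, over any field $k$ of characteristic zero. Then

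{\rm (i)} $\Br(X)/\Br(k)=W^\Ga/(N+P)$;

{\rm (ii)} $\Brt(X)=\beta(2W^\Ga)$;

{\rm (iii)} for every $n\geq1$ the image of the embedding $(\ref{emb})$ is
$$\{\beta(2w)\ |\ w\in\H^2(\ov A,\mu_{2n})^\Ga,\ nw\in P\}.$$
\end{theo}
{\em Proof} We have $\Delta=0$ by Lemma \ref{g2} or Lemma \ref{perm}. So (i) and (ii) follow from Theorem \ref{general}. Since $X$ has a $k$-point, $\Br(k)$ is a direct summand of $\Br(X)$, and $\Br(X)_n$ maps onto the $n$-torsion subgroup of $W^\Ga/(N+P)$. As $N$ is divisible, this subgroup consists of the classes of the $w\in W^\Ga$ with $nw\in P$. Such a $w$ is killed by $2n$. QED

\medskip

\noindent{\bf Remark.} In (iii), $w$ is an invariant alternating form on $A_{2n}$ and $2w$ is its reduction to $A_n$. The condition $nw\in P$ says that its reduction to $A_2$ is the polar form of an invariant quadratic form. For odd $n$ the group in (iii) is $\beta(W_n^\Ga)$, and we recover \cite[Thm.~2.4]{SZ12}.

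\section{Comparison with the abelian variety} \label{s3}

We have $\H^1(\ov A,\mu)=A^t(\ov k)_{\rm tors}$. Since $A$ has a $k$-point, the image of $\H^2(A,\mu)$ in $W^\Ga$ is the kernel of the Hochschild--Serre differential
$$d:W^\Ga\lra\H^2(k,A^t(\ov k)_{\rm tors}).$$
Hence $\Brt(A)=\beta(\Ker\,d)$. Let $\delta:W^\Ga\to\H^1(k,W_2)$ be the connecting map of
$$0\lra W_2\lra W\stackrel{2}\lra W\lra0,$$
so that $\Ker\,\delta=2W^\Ga$. Let $\partial$ denote the connecting maps of (\ref{q0}).

\begin{lem} \label{diff}
The map $d$ is the composition of $\partial\delta:W^\Ga\to\H^2(k,A^t_2)$ with the map induced by the inclusion $A^t_2\subset A^t(\ov k)_{\rm tors}$.
\end{lem}
{\em Proof} Both maps vanish on elements of odd order, see \cite[Prop.~2.2]{SZ12}. Let $M$ be the $2$-adic Tate module of $A$. For a $\Z_2$-module $R$ consider the exact sequence
\begin{equation}
0\to\Hom(M,R)\to{\rm Quad}(M,R)\to{\rm Bil}(M,R)\to{\rm Alt}(M,R)\to0. \label{ps}
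\end{equation}
Here ${\rm Quad}(M,R)$ consists of the continuous functions $f$ for which $f(x+y)-f(x)-f(y)$ is bilinear, the middle map sends $f$ to this form, and the next map sends $B$ to $B(x,y)-B(y,x)$. By \cite[Thm.~2]{PS}, for $R=\Z_2$ this $2$-extension represents the truncation in degrees $1$ and $2$ of the \'etale cohomology complex of $\ov A$ with its Galois action. Its terms are free $\Z_2$-modules, so we can tensor with $\mu_{2^m}$ and pass to the limit. Thus on the $2$-primary part of $W^\Ga$ the map $d$ is, up to sign, the connecting map of (\ref{ps}) for $R=\mu_{2^\infty}$.

On alternating forms the map ${\rm Bil}\to{\rm Alt}$ is multiplication by $2$. So for this $R$ the sequence (\ref{ps}) contains the exact sequence
$$0\lra A^t_2\lra\sQ_0\stackrel{b}\lra{\rm Alt}(M,R)\stackrel{2}\lra{\rm Alt}(M,R)\lra0.$$
The connecting map of the latter is $\partial\delta$. The sign is irrelevant, since $2\partial\delta=0$. QED

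\begin{prop} \label{surj}
If $k$ is a number field, or if $A$ satisfies $(*)$, then $\H^2(A,\mu)\to W^\Ga$ is surjective. In particular, $\Brt(A)=\beta(W^\Ga)$.
\end{prop}
{\em Proof} Under $(*)$ we have $\partial=0$ by Lemma \ref{perm}, so $d=0$. Now let $k$ be a number field. The quotient of $A^t(\ov k)$ by its torsion subgroup is uniquely divisible, so the target of $d$ is $\H^2(k,A^t)$. This group injects into the direct sum of the groups $\H^2(k_v,A^t)$ over the real places $v$, see \cite[Ch.~I, Cor.~6.24 and Thm.~6.26(c)]{Mi}. Over $\R$ condition $(*)$ holds, so all these components of $d$ vanish. QED

\medskip

The analogous statement with finite coefficients is false over $\Q$, see \cite[Thm.~1]{PS}. For tori over number fields a similar surjectivity result is due to Demeio, see the introduction to \cite{PS}.

\begin{theo} \label{cores}
Let $X=\Kum(A)$, where $A$ is an abelian surface over a number field, or an abelian variety satisfying $(*)$ over any field of characteristic zero. Then the corestriction
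$$\pi_*\si^*:\Br(A)\lra\Br(X)/\Br(k)$$
is surjective, and $\Brt(X)=2\,\Brt(A)$.
\end{theo}
{\em Proof} By Theorem \ref{closed} and (\ref{quot}), any element of $\Br(X)/\Br(k)$ is represented by $\Phi(w,0)=\pi_*\si^*w$ with $w\in W^\Ga$. By Proposition \ref{surj} we can lift $w$ to $z\in\H^2(A,\mu)$. The norm commutes with base change and with the Kummer sequence. Hence our element is the corestriction of the image of $z$ in $\Br(A)$. Finally, $\Brt(X)=2\beta(W^\Ga)=2\,\Brt(A)$. QED

\medskip

Over a number field $\Brt(A)$ is finite \cite{SZ08}. So for a surface $A$ we obtain $\Brt(X)$ from $\Brt(A)$ by halving the order of each non-trivial cyclic factor of its $2$-primary part. The two groups coincide if and only if $\Brt(A)$ has odd order.

\begin{cor} \label{twist}
Let $k$ be a number field, and let $X$ be the Kummer variety attached to any torsor $T$. Then
$$2\,\Brt(A)\subset\Brt(X)\subset\Brt(A),$$
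and $\Brt(X)/2\,\Brt(A)$ is a subquotient of $\Delta$. If $g=2$ and $A_2(k)=0$, then $\Brt(X)=2\,\Brt(A)$ for every $T$.
\end{cor}
{\em Proof} Combine Theorem \ref{general}, Lemma \ref{g2} and Proposition \ref{surj}. QED

\section{Products of two elliptic curves} \label{s4}

Let $E$ and $E'$ be arbitrary elliptic curves over $k$, and let $X=\Kum(E\times E')$. Write $\Hom(E,E')$ for the group of homomorphisms defined over $k$. Let $L(n)$ be the image of the restriction map
$$\Hom_\Ga(E_{2n},E'_{2n})\lra\Hom_\Ga(E_n,E'_n).$$

\begin{prop} \label{prod}
For every $n\geq1$ we have
$$\Br(X)_n/\Br(k)_n=L(n)\big/\big(\Hom(E,E')/n\big).$$
The group $\Br(X)_n/\Br_1(X)_n$ is the image of $L(n)$ in $\Hom(E_n,E'_n)/(\Hom(\ov E,\ov{E'})/n)$.
\end{prop}
{\em Proof} Condition $(*)$ holds, so $P=W_2^\Ga$. Since $N$ is divisible, multiplication by $2$ identifies $W^\Ga/(N+P)$ with $2W^\Ga/N$. The $n$-torsion subgroup of this quotient is $2W_{2n}^\Ga/N_n$. It remains to use Theorem \ref{closed} and the compatible decompositions
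$$W_n=(\Z/n)^2\oplus\Hom(E_n,E'_n),\qquad\NS(\ov E\times\ov{E'})=\Z^2\oplus\Hom(\ov E,\ov{E'})$$
from \cite[\S3]{SZ12}. QED

\medskip

For example, suppose that $E$ and $E'$ are not isogenous over $k$, and that $E_2$ is irreducible. Then, for $m\geq1$, the group $\Br(X)/\Br(k)$ has an element of order $2^m$ if and only if the $\Ga$-modules $E_{2^{m+1}}$ and $E'_{2^{m+1}}$ are isomorphic.

\medskip

\noindent{\bf Remark.} Suppose that $E_2$ and $E'_2$ are trivial $\Ga$-modules. Then $\Ga$ acts on $E_4$, $E'_4$, $\mu_4$ by $1+2\xi$, $1+2\xi'$, $1+2\epsilon$, respectively. The group $L(2)$ is the kernel of $\delta$ on $\Hom(E_2,E'_2)=E_2\otimes E'_2$, and there
$$\delta=\xi\otimes1+1\otimes\xi'+\epsilon.$$
Write $E$ as $y^2=(x-c_1)(x-c_2)(x-c_3)$, put $e_i=(c_i,0)$, and do the same for $E'$. Let $\langle\ ,\ \rangle$ denote the Weil pairings and their tensor product. By the formulae of $2$-descent, for $i\neq j$ the character $\langle\xi e_i,e_j\rangle$ is the class of $c_i-c_j$ in $k^*/k^{*2}$. The character $\epsilon$ is the class of $-1$. On substituting these values, the matrix of $\langle\delta\varphi,\varphi'\rangle$ in the basis $e_i\otimes e'_j$, $i,j\leq2$, becomes the matrix of residues of \cite[Lemma 3.6]{SZ12}.

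The question following that lemma asks why this matrix is symmetric. The reason is that $\Ga$ preserves the quadratic form $\det:\Hom(E_4,E'_4)\to\Z/4$. If $\tilde\varphi$ lifts $\varphi$, then $\det(\ga\tilde\varphi)=\det\tilde\varphi+2\langle(\delta\varphi)(\ga),\varphi\rangle$. So the form $\langle\delta\varphi,\varphi'\rangle$ is alternating.

\section{Three counterexamples} \label{s5}

The first two examples use the term $\Delta$ of (\ref{seq}). Let $E$ be the curve $y^2=x(x-1)(x-49)$ over $\Q$. It has rational $2$-torsion and multiplicative reduction at $7$. The point $(-7,56\sqrt{-1})$ has order $4$ and generates a subgroup isomorphic to $\mu_4$. The Weil pairing with this subgroup gives a $\Ga$-invariant surjection $\varphi:E_4\to\Z/4$. Let $\ov\varphi:E_2\to\F_2$ be its reduction modulo $2$.

\begin{lem} \label{crit}
Let $B$ be an abelian variety over $\Q$ with good reduction at $7$, and let $T_B$ be a torsor for $B_2$. Let $q$ be a function of degree at most $2$ on $T_B(\ov\Q)$ with $\Ga$-invariant polar form. Write $\ell_\ga\in B^t_2$ for the linear part of the affine function $\ga q-q$. Suppose that the class $[\ell]\in\H^1(\Q,B^t_2)$ is non-zero and is the image of a point of $B^t_2(\Q)$ under the Kummer map. Let $m\geq1$, $A=B\times E^m$ and $T=T_B\times E_2^m$. Then the Kummer variety attached to $T$ satisfies $\Brt(X)\neq2\,\Brt(A)$.
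\end{lem}
{\em Proof} Let $W'$ be the K\"unneth component of $W$ formed from $\H^1$ of $B$ and $\H^1$ of the first factor $E$. Thus $W'_4=B^t_4\otimes\Hom(E_4,\Z/4)$. The reduction types at $7$ give $\Hom(\ov E,\ov B)=0$, so $\NS(\ov A)\otimes\Q/\Z$ projects to zero in $W'$.

By assumption there is a $u\in B^t_4$ with $\ga u-u=\ell_\ga$ for all $\ga$. Put $w=u\otimes\varphi\in W'_4$ and $f(x,y_1,\ldots,y_m)=q(x)\ov\varphi(y_1)$. Then $\ga f-f=(\ga q-q)\ov\varphi$ has degree at most $2$, and its polar form is $\ell_\ga\otimes\ov\varphi=\ga w-w$. So $(w,f)\in Z$, and $\beta(2w)\in\Brt(X)$ by Theorem \ref{general}.

Suppose that $\beta(2w)\in2\,\Brt(A)=\beta(2W^\Ga)$. Projecting to $W'$ we get $2w\in2W^\Ga$, so $\delta(2w)=0$. But $\delta(2w)=[\ell]\otimes\ov\varphi$ is a non-zero element of the direct summand $\H^1(\Q,B^t_2)\otimes\Hom(E_2,\F_2)$ of $\H^1(\Q,W_2)$. QED

\medskip

Let $E'$ be the curve $y^2=(x+24)(x-8)(x-3)$, which has good reduction at $7$. Consider its points $e=(-24,0)$ and $R=(0,24)$. The descent map $(x-8,x-3)$ embeds $E'(\Q)/2$ into $(\Q^*/\Q^{*2})^2$, and it sends both points to $(-2,-3)$. Hence
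\begin{equation}
e\notin2E'(\Q),\qquad R-e\in2E'(\Q). \label{pts}
\end{equation}

\medskip

\noindent{\bf Example 1} (a twisted surface). Let $B=E'$ and $T_B=\{x\in B\ |\ 2x=e\}$. Let $q$ be the characteristic function of one point $x$ of the affine plane $T_B(\ov\Q)$. Its polar form is the Weil pairing, and $\ell_\ga=\langle\ga x-x,\cdot\,\rangle$. So $[\ell]$ is the Kummer image of $e$, which is non-zero by (\ref{pts}). By Lemma \ref{crit} with $m=1$, formula (\ref{main}) fails for the Kummer surface attached to $T_B\times E_2$. Here $Y\simeq A=E'\times E$, with the involution $(x,y)\mapsto(e-x,-y)$, so replacing $A$ by $Y$ in (\ref{main}) does not help.

\medskip

\noindent{\bf Example 2} (dimension $g\geq3$). Let $B=B^t$ be the Jacobian of the curve
$$C:\quad y^2=(x^2+24)(x^2-8)(x^2-3),$$
which has good reduction at $7$. Let $T_B$ be trivial, and let $q$ be a quadratic form on $B_2$ whose polar form is the Weil pairing. The $B_2$-torsor of such forms is the torsor of theta characteristics of $C$, see \cite{Mu}, and $[\ell]$ is its class.

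Theta characteristics correspond to partitions of the six Weierstrass points into two sets of odd cardinality. The numbers $-24$, $8$, $3$ are independent modulo squares, so the Galois group of the sextic contains three disjoint transpositions. No such partition is fixed by all three. Hence $[\ell]\neq0$.

Let $\psi:C\to E'$ be the map $(x,y)\mapsto(x^2,y)$, and let $R_0=(0,24)\in C(\Q)$. The map $\vartheta\mapsto R_0-\vartheta$ identifies theta characteristics with the halves of $2R_0-K_C=\psi^*((R)-(0))$. So $[\ell]$ is the Kummer image of this point of $B(\Q)$. By (\ref{pts}) it is also the Kummer image of $\psi^*((e)-(0))\in B_2(\Q)$. By Lemma \ref{crit}, formula (\ref{main}) fails for $X=\Kum(B\times E^{g-2})$, for every $g\geq3$.

\medskip

In the last example $\Delta=0$, and the failure is caused by the differential $d$.

\begin{prop} \label{ff}
There is an abelian surface $A$ over $k=\Q(\mu_{12})(s,t)$ such that the $2$-primary parts of $\Brt(A)$ and $\Brt(\Kum(A))$ are both isomorphic to $(\Z/2)^2$. In particular, both conclusions of Theorem {\rm \ref{cores}} fail for $A$.
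\end{prop}
{\em Proof} Put $k_0=\Q(\mu_{12})$ and $k_1=k_0(s)$. Let $\zeta$ be a primitive cube root of $1$, and let $\O=\Z_2[\zeta]$. On $\O$ and on $\O/2=\F_4$ a bar denotes conjugation.

\smallskip

{\it Step} 1. Construction of $A$. The curve $E_0:y^2=x^3+1$ over $k_0$ has endomorphism ring $\Z[\zeta]$ and rational $2$-torsion. The matrices
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\begin{pmatrix}\zeta&\zeta^2\\ \zeta^2&-\zeta\end{pmatrix}$$
generate a quaternion group $Q_8\subset{\rm SL}(2,\Z[\zeta])$, which acts on $E_0^2$. Modulo $2$ they become $1+\nu$ and $1+\zeta^2\nu$, where all entries of $\nu$ equal $1$. So reduction identifies $G=Q_8/\{\pm1\}$ with $\{1+c\nu\ |\ c\in\F_4\}$.

By Witt's criterion, a biquadratic extension $k_1(\sqrt a,\sqrt{a'})$ embeds into a $Q_8$-extension if and only if $(a,a)+(a,a')+(a',a')=0$ in $\Br(k_1)$. This holds for $a=s$ and $a'=1-s$, because $-1$ is a square in $k_1$. Twist $E_0^2$ by a resulting homomorphism $\rho:{\rm Gal}(\ov k_1/k_1)\to Q_8$. Let $A$ be the quadratic twist of this surface by $t$ over $k=k_1(t)$.

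The group $\Ga$ acts on the $2$-adic Tate module $M=\O^2$ of $A$ by $\pm\lambda\rho$, where $\lambda:\Ga\to1+2\O$ is the character given by $E_0$. The cyclotomic character is $\kappa=\lambda\ov\lambda$. In suitable coordinates on $V=A_2=\F_4^2$ we have
$$\ga(x,y)=(x+\theta(\ga)y,\,y),\qquad\theta=m_0\cdot(s)+m_1\cdot(1-s)\in\H^1(k_1,\F_4),$$
where $m_0$, $m_1$ and $m_\infty=m_0+m_1$ are the three elements of $\F_4^*$. The twist by $t$ does not change $W$ or (\ref{q0}), so $\partial\delta$ can be computed over $k_1$.

\smallskip

{\it Step} 2. Computation of $\delta$. The action of $\zeta$ gives a decomposition $\H^2(\ov A,\Z_2(1))=H'\oplus H''$. Here $H'$ consists of the forms $\Tr(a\det)$ with $a\in\O$, and $H''$ consists of the $\zeta$-invariant forms. The lattice $\NS(\ov A)\otimes\Z_2$ is saturated, has rank $4$ and is fixed by $\zeta$, so it equals $H''$. Let $W'\oplus W''$ be the corresponding decomposition of the $2$-primary part of $W$. Then $\beta$ kills $W''$ and is injective on $W'$.

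The scalars $\pm\lambda$ act on $H''$ by $\kappa/\lambda\ov\lambda=1$, so $\Ga$ acts on $H''$ through $G$. The module $(H''/2)\otimes\F_4$ is dual to $V\otimes_{\F_4}\ov V$, where $\ov V$ is the conjugate of $V$. On the latter module the norm element of $G$ acts as
$$\sum_{c\in\F_4}(1+c\nu)\otimes(1+\ov c\nu)=\nu\otimes\nu\neq0.$$
A $4$-dimensional $\F_4[G]$-module with non-zero norm is free. Hence $\H^1(G,H''/2)=0$, and $\delta$ vanishes on $(W'')^\Ga$.

On $H'\simeq\O$ the group $\Ga$ acts by $\kappa\lambda^{-2}$. From $\lambda\equiv1\bmod2$ and $\lambda\ov\lambda\equiv1\bmod4$ we get $\lambda\equiv\pm1\bmod4$, so $\lambda^2\equiv1\bmod8$. Thus $\Ga$ acts on $H'/8$ by $\kappa=1+4\chi$, where $\chi\in\H^1(k_0,\F_2)$ is the non-zero character of $k_0(\mu_8)/k_0$. It follows that $(W')^\Ga=W'_4\simeq(\Z/4)^2$, and that $\delta(w)=\chi\cup2w$ for $w\in W'_4$.

\smallskip

{\it Step} 3. We claim that $\partial\delta(w)\neq0$ in $\H^2(k_1,A^t_2)$ when $w\in W'_4$ has order $4$. The form $2w\in W_2$ is the polar form of $q=\Tr(axy)$ for some $a\in\F_4^*$, and
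$$\ga q-q=\Tr(a\theta(\ga)y^2)=\Tr(\ov a\,\ov\theta(\ga)y).$$
The linear forms $\Tr(cy)$ form the submodule in an exact sequence $0\to\F_4\to A^t_2\to\F_4\to0$, whose connecting map is the cup-product with $\theta$. The class $\partial\delta(w)=\chi\cup\partial(2w)$ is the image of $\ov a\,\ov\theta\cup\chi\in\H^2(k_1,\F_4)$. If it vanishes, then, after dividing by $\ov a$, we find a $z\in\H^1(k_1,\F_4)$ such that
\begin{equation}
\theta\cup z=\ov\theta\cup\chi. \label{z}
\end{equation}

For a closed point $p\in{\mathbb P}^1_{k_0}$ let $v_p:\H^1(k_1,\F_4)\to\F_4$ and $r_p:\H^2(k_1,\F_4)\to\H^1(k_0(p),\F_4)$ be the residue maps. They are $\F_4$-linear. We compute the residues of $\ov\theta\cup z$.

If $p\neq0,1,\infty$, then $\theta$ is unramified at $p$, and (\ref{z}) gives $v_p(z)\theta(p)=0$. So $v_p(z)=0$ or $\theta(p)=0$. In both cases $r_p(\ov\theta\cup z)=v_p(z)\ov\theta(p)=0$.

At $p=0,1,\infty$ the functions $1-s$, $s$, $s(1-s)$, respectively, are squares in the completion. So locally $\theta=m_p\cdot(u_p)$ for a uniformiser $u_p$. Since $\ov m_p=m_p^2$, locally we have $\ov\theta=m_p\theta$. Now (\ref{z}) gives
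$$r_p(\ov\theta\cup z)=m_p\,r_p(\ov\theta\cup\chi)=m_p\ov m_p\chi=\chi.$$
By Faddeev's reciprocity law \cite[\S6.4]{GSz}, the corestrictions to $k_0$ of all residues add up to zero. This gives $3\chi=0$, a contradiction.

\smallskip

{\it Step} 4. Conclusion. Let $U$ be the $2$-primary torsion subgroup of $A^t(\ov k)$. The inertia group of $k_1((t))$ is isomorphic to $\widehat\Z$, and a generator acts on the divisible group $U$ by $-1$. So its cohomology with coefficients in $U$ is $A^t_2$ in degree $0$, and is zero in positive degrees. Therefore the inflation map $\H^2(k_1,A^t_2)\to\H^2(k_1((t)),U)$ is an isomorphism.

By Lemma \ref{diff} and Steps 2 and 3, the $2$-primary part of $\Ker\,d$ is $W'_2\oplus(W'')^\Ga$. So the $2$-primary part of $\Brt(A)$ is $\beta(W'_2)\simeq(\Z/2)^2$. By Theorem \ref{closed}, that of $\Brt(\Kum(A))$ is $\beta(2W'_4)=\beta(W'_2)$. Thus (\ref{main}) fails. The image of a corestriction in $\Br(\ov A)$ lies in $2\,\Brt(A)$, so corestriction is not surjective. QED

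\begin{thebibliography}{99}

\bibitem{ATN} M. Alaa Tawfik and R. Newton. Transcendental Brauer--Manin obstructions on singular K3 surfaces. arXiv:2311.00650.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov. Descente galoisienne sur le groupe de Brauer. {\em J. reine angew. Math.} {\bf 682} (2013).

\bibitem{EJ} A.-S. Elsenhans and J. Jahnel. Experiments with the transcendental Brauer--Manin obstruction. arXiv:1203.0153.

\bibitem{GSz} P. Gille and T. Szamuely. {\em Central simple algebras and Galois cohomology.} Cambridge University Press, 2006.

\bibitem{GS} D. Gvirtz and A.N. Skorobogatov. Cohomology and the Brauer groups of diagonal surfaces. {\em Duke Math. J.} {\bf 171} (2022).

\bibitem{Mi} J.S. Milne. {\em Arithmetic duality theorems.} Second edition, BookSurge, 2006.

\bibitem{Mu} D. Mumford. Theta characteristics of an algebraic curve. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 4} (1971).

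\bibitem{Ne} R. Newton. Transcendental Brauer groups of products of CM elliptic curves. arXiv:1501.04519.

\bibitem{Ni} V.V. Nikulin. On Kummer surfaces. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 39} (1975).

\bibitem{PS} A. Petrov and A.N. Skorobogatov. On spectral sequences for semiabelian varieties over non-closed fields. arXiv:2411.15353.

\bibitem{Sk} A.N. Skorobogatov. Boundedness of the $p$-primary torsion of the Brauer group of products of varieties. arXiv:2404.19150.

\bibitem{SZ08} A.N. Skorobogatov and Yu.G. Zarhin. A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces. {\em J. Algebraic Geom.} {\bf 17} (2008).

\bibitem{SZ12} A.N. Skorobogatov and Yu.G. Zarhin. The Brauer group of Kummer surfaces and torsion of elliptic curves. {\em J. reine angew. Math.} {\bf 666} (2012). arXiv:0911.2261.

\bibitem{SZ17} A.N. Skorobogatov and Yu.G. Zarhin. Kummer varieties and their Brauer groups. arXiv:1612.05993.

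\bibitem{Sp} E. Spanier. The homology of Kummer manifolds. {\em Proc. Amer. Math. Soc.} {\bf 7} (1956).

\bibitem{VAV} A. V\'arilly-Alvarado and B. Viray. Abelian $n$-division fields of elliptic curves and Brauer groups of product Kummer \& abelian surfaces. arXiv:1606.09240.

\end{thebibliography}

\end{document}
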